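\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\e{\varepsilon}\def\l{\lambda}\def\d{\delta}\def\g{\gamma}
\def\om{\omega}\def\vp{\varphi}\def\iu{\mathrm{i}}\def\E{\mathrm{e}}
\def\I{\mathrm{I}}\def\di{\,\mathrm{d}}\def\Odr{\mathcal{O}}
\def\cH{\mathcal{H}}\def\cL{\mathcal{L}}\def\cG{\mathcal{G}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}\def\cV{\mathcal{V}}\def\cK{\mathcal{K}}
\def\cE{\mathcal{E}}\def\Wo{\mathring{W}_2^2(Q)}
\DeclareMathOperator{\RE}{Re}\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\textbf{On the eigenvalues in all lacunas of a periodic operator
with a small localized perturbation}}
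\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a periodic Sturm--Liouville operator on the line perturbed by
$\e\cL$, where $\cL$ is an arbitrary localized operator of order at most
two. Borisov and Gadyl'shin proved that, as $\e\to0$, an edge of a fixed
lacuna emits at most one eigenvalue. We find the exact range of $\e$ and of
the number $n$ of the lacuna in which this is true. It is $\tau<1$, where
$\tau$ is an explicit multiple of $|\e|n$. In this range we obtain an
existence criterion and a convergent series for the eigenvalue, with bounds
uniform in $n$. Beyond it, the maximal number of eigenvalues in a half of
the lacuna is $1+\lfloor\tau\rfloor$ for symmetric perturbations and is of
exact order $\tau$ in general. Embedded eigenvalues first appear at
$\tau=2$. All thresholds are exact in the limit $\e\to0$.
\end{abstract}

\section{Introduction}

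The spectrum of a periodic Sturm--Liouville operator on the line is a union
of bands, and a decaying perturbation can create eigenvalues in the lacunas
between them. For real potentials with a finite first moment, the study of
these eigenvalues goes back to Rofe-Beketov \cite{RB} and Zheludev \cite{Z}.
Each lacuna contains finitely many of them, and a distant one contains at
most two. Gesztesy and Simon \cite{GS} gave an operator-theoretic proof and
also treated small coupling. Korotyaev \cite{Ko} found the high-energy
asymptotics of the eigenvalues for real compactly supported potentials.

Borisov and Gadyl'shin \cite{BG} replaced the potential by $\e\cL$, where
$\cL:W_2^2(Q)\to L_2(Q)$ is any bounded operator and $Q$ is a finite
interval. Such a perturbation need not be symmetric, local or relatively
compact. Their main result \cite[Thms.~2.6, 2.7]{BG} concerns a fixed compact
part of the complex plane. As $\e\to0$, the eigenvalues in this part tend to
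edges of non-degenerate lacunas, at most one to each edge, and their
asymptotics can be computed. Later works treat two-dimensional periodic
operators \cite{B}, oscillating perturbations \cite{DVW}, internal
thresholds \cite{BZZ}, and decaying complex perturbations of the Laplacian
\cite{BHSW}. They too deal with one threshold at a time. As far as we know,
it has not been determined how small $\e$ must be for the $n$-th lacuna in
the setting of \cite{BG}, nor how many eigenvalues can occur near the
remaining lacunas.

Here we answer both questions. One parameter $\tau_n$ governs the answer. If
$Q$ consists of $m$ periods and $\cL$ is normalized to have relative bound
one, then $\tau_n=|\e|mn$. The picture of \cite{BG} holds uniformly for
$\tau_n<1$ and fails for $\tau_n>1$. For perturbations of order at most one
it holds in all lacunas simultaneously. Above the threshold we find the
maximal number of eigenvalues exactly for symmetric perturbations, and up to
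a constant factor for general ones. We also correct the existence criterion
stated in the arXiv version of \cite{BG}, to which all our references refer.

The results are stated in the second section. The third section contains the
key estimate, a bound for the continued resolvent with the sharp constant,
valid however short the lacuna is. The range $\tau_n<1$ and the embedded
eigenvalues are treated in the fourth section. In the fifth and sixth
sections we count eigenvalues for symmetric and for general perturbations.
The last section contains examples, including those which prove sharpness.

\section{Statement of the problem and main results}

Let $p$, $q$ be real $1$-periodic functions, where $p$ is positive,
continuous and piecewise continuously differentiable, and $q$ is piecewise
continuous. We put
\[
h:=-\frac{d}{dx}p\frac{d}{dx}+q
\]
and denote by $\cH_0$ the operator $h$ in $L_2(\mathbb R)$ with the domain
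$W_2^2(\mathbb R)$. We fix a finite interval $Q=(a,b)$ and write $\|\cdot\|$,
$(\cdot,\cdot)$ for the norm and the inner product in $L_2(Q)$. For
$0\le\nu\le1$ let $\mathfrak L_\nu$ be the set of linear operators
$\cL:W_2^2(Q)\to L_2(Q)$ such that
\[
\|\cL u\|\le|u|_\nu:=\nu\|hu\|+\|u\|_{W_2^1(Q)}.
\]
We study the operator $\cH_\e:=\cH_0-\e\cL$, $\e\in\mathbb C$, on
$W_2^2(\mathbb R)$. Here $\cL$ acts on the restriction to $Q$, and the result
is extended by zero. Every bounded operator $W_2^2(Q)\to L_2(Q)$ is a multiple
of an element of $\mathfrak L_1$, and every bounded operator
$W_2^1(Q)\to L_2(Q)$ is a multiple of an element of $\mathfrak L_0$. We call
$\cL$ symmetric if $(\cL u,u)$ is real for all $u$. Eigenvalues are always
counted with algebraic multiplicity.

Throughout, $\d\in(0,1)$ is arbitrary, and \emph{the positive constants
$\e_0$, $C$, $c$ depend only on $p$, $q$, $Q$ and $\d$}. Each theorem asserts
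that such constants exist. They do not depend on $n$, $\nu$ or $\cL$, so
$\cL$ may depend on $\e$, as it does in \cite{BG}.

Recall that $\sigma(\cH_0)=\bigcup_{n\ge0}[\mu_n^+,\mu_{n+1}^-]$. Let $d_n$
be the midpoint of $[\mu_n^+,\mu_{n+1}^-]$. For $n\ge1$ let $c_n$ and $\g_n$
be the midpoint and the length of the lacuna $(\mu_n^-,\mu_n^+)$, which is
called degenerate if $\g_n=0$. We set
\[
\Pi_n^-:=\{d_{n-1}\le\RE\l\le c_n\},\quad
\Pi_n^+:=\{c_n\le\RE\l\le d_n\},\quad \Pi_n:=\Pi_n^-\cup\Pi_n^+.
\]
The lacuna $(-\infty,\mu_0^+)$ has only the edge $\mu_0^+$. For it we put
$\Pi_0=\Pi_0^+:=\{\RE\l\le d_0\}$ and $\g_0:=1$. The sets $\Pi_n$ cover
$\mathbb C$. Next, let
\[
y(x):=\int_0^x\frac{\di x'}{\sqrt{p(x')}},\quad T:=y(1),\quad
\ell:=y(b)-y(a),\quad k_n:=\frac{\pi n}{T}.
\]
Our main parameter is
\begin{equation}\label{tau}
\tau_n:=|\e|\,\nu\,n\,\frac{\ell}{T}=\frac{|\e|\nu k_n\ell}{\pi}.
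\end{equation}

Let $D(\l)$ be the trace of the monodromy matrix of the equation $hu=\l u$,
and let $\dot D$ be its derivative. For an edge $\mu_n^\pm$ of a
non-degenerate lacuna, $\vp_n^\pm$ is a real periodic or antiperiodic
solution at $\l=\mu_n^\pm$, normalized by
\[
\int_0^1(\vp_n^\pm)^2\di x=\frac12\sqrt{|\dot D(\mu_n^\pm)|/\g_n}.
\]
By $\cG_{n,0}^\pm f$ we denote the half-sum of the two solutions of
$(h-\mu_n^\pm)u=f$ on $Q$ which have zero Cauchy data at $a$ and at $b$,
respectively.

\begin{theorem}\label{th1}
Let $n\ge0$, $\cL\in\mathfrak L_\nu$, $|\e|<\e_0$ and $\tau_n<1-\d$. In other
words, let
\[
\eta:=\frac{|\e|}{r_n}<1,\qquad
r_n:=\min\Big\{\e_0,\frac{(1-\d)T}{\nu n\ell}\Big\},
\]
where $r_n=\e_0$ if $\nu n=0$.
\begin{enumerate}
\item If the $n$-th lacuna is degenerate, $\cH_\e$ has no eigenvalues in
$\Pi_n$.
\item Otherwise, to each edge $\mu_n^\pm$ there corresponds a function
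$t(\e)=\sum_{j\ge1}t_j\e^j$, holomorphic for $|\e|<r_n$, with
\[
|t(\e)|\le\eta,\quad |t_j|\le r_n^{-j},\quad
t_1=\pm(\cL\vp_n^\pm,\vp_n^\pm),\quad
t_2=\pm(\cL\cG_{n,0}^\pm\cL\vp_n^\pm,\vp_n^\pm).
\]
The operator $\cH_\e$ has an eigenvalue in $\Pi_n^\pm$ if and only if
$\RE t(\e)>0$. This eigenvalue is unique and algebraically simple, and
\begin{equation}\label{ev}
\l_{\e,n}^\pm=\mu_n^\pm\mp\g_n\frac{t(\e)^2}{1+t(\e)^2},\qquad
|\l_{\e,n}^\pm-\mu_n^\pm|\le C\g_n\eta^2.
\end{equation}
\item If moreover $\eta\le c$, then the number
\[
F_n^\pm:=\pm\e\big((\I-\e\cL\cG_{n,0}^\pm)^{-1}\cL\vp_n^\pm,\vp_n^\pm\big)
\]
is well defined, and $|t(\e)-F_n^\pm|\le C\eta^2|F_n^\pm|$. If the eigenvalue
exists, it has an eigenfunction $\psi$ with
$|\psi-\vp_n^\pm-\e\cG_{n,0}^\pm\cL\vp_n^\pm|_\nu\le C\eta^2|\vp_n^\pm|_\nu$.
\end{enumerate}
\end{theorem}

For $\nu=0$ this describes the whole point spectrum of $\cH_\e$ for
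$|\e|<\e_0$.

\begin{theorem}\label{th2}
If $\cL\in\mathfrak L_\nu$, $|\e|<\e_0$ and $\tau_n\le2-\d$, then $\cH_\e$
has no eigenvalues in $\Pi_n\cap\sigma(\cH_0)$.
\end{theorem}

The next two theorems impose no upper bound on $n$.

\begin{theorem}\label{th3}
Let $0<\e<\e_0$, $n\ge1$, $\g_n>0$, and let $J$ be one of the intervals
$(\mu_n^-,c_n]$, $[c_n,\mu_n^+)$.
\begin{enumerate}
\item For every symmetric $\cL\in\mathfrak L_\nu$ the operator $\cH_\e$ has
at most $1+\lfloor(1+\d)\tau_n\rfloor$ eigenvalues in $J$.
\item If $\tau_n\ge1$, there is a symmetric $\cL\in\mathfrak L_\nu$ of finite
rank for which $\cH_\e$ has an eigenvalue of multiplicity at least
$1+\lfloor(1-\d)\tau_n\rfloor$ in the interior of $J$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th4}
Let $\cL\in\mathfrak L_\nu$ and $|\e|<\e_0$. For each $n\ge0$ the set
$\bigcup_{|j-n|\le\tau_n}\Pi_j$ contains at most $C(1+\tau_n)$ eigenvalues of
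$\cH_\e$, embedded ones included. For each $\Lambda\ge1$ at most
$C\sqrt\Lambda$ eigenvalues satisfy $\RE\l\le\Lambda$.
\end{theorem}

By Theorem~\ref{th3}, the uniqueness in Theorem~\ref{th1} fails above
$\tau_n=1$, and the order $\tau_n$ in Theorem~\ref{th4} is attained. The
other assertions are sharp too, for all $p$ and $q$.

\begin{theorem}\label{th5}
Let $|\e|<\e_0$. In each of the following cases $\l$ is an eigenvalue of
$\cH_\e$ for some $\cL\in\mathfrak L_\nu$ of finite rank.
\begin{enumerate}
\item $\tau_n\ge1+\d$ and $\l=k_n^2+\pi k_n/(2T)+2\iu$.
\item $\tau_n\ge2+\d$ and $\l$ is any real point of $\Pi_n$.
\item $\tau_n\ge2\sqrt5+\d$ and $\l$ is any real point of $\Pi_n$. In this
case the multiplicity can be made at least six.
\end{enumerate}
\end{theorem}

\begin{remark}
In Item~1 the point $\l\in\Pi_n$ lies at a distance of order $n$ from the
lacuna, while $\g_n=o(n)$. Thus Item~1 of Theorem~\ref{th1} and the bound in
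(\ref{ev}) also fail above $\tau_n=1$. Since $2\sqrt5<5$, Item~3 shows that
Theorem~\ref{th3} is false without symmetry. The extremal operators depend on
$\e$ and $n$. We do not determine the best constant in Theorem~\ref{th4}.
\end{remark}

\begin{remark}
In our notation, the existence criterion in \cite[Thm.~2.7]{BG} reads
$\RE F_n^\pm>0$. By Theorem~\ref{th1} it gives the right answer when
$|\RE F_n^\pm|>C\eta^2|F_n^\pm|$. In general it does not, see Example~5.
\end{remark}

\section{Auxiliary statements}

We use the following facts of Floquet theory \cite[Chs.~1, 2, 4, 5]{E}. The
function $D$ is entire of order $1/2$. The zeros of $D^2-4$ are the points
$\mu_n^\pm$, with $D(\mu_n^\pm)=2(-1)^n$, and on the real axis $|D|>2$
exactly in the lacunas. At an edge of a non-degenerate lacuna the monodromy
matrix is not scalar, and $\mp(-1)^n\dot D(\mu_n^\pm)>0$. At a degenerate
lacuna it is scalar, and $D^2-4$ has a zero of order exactly two. Moreover,
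\begin{equation}\label{edges}
\mu_n^\pm=k_n^2+o(k_n),\qquad n\to\infty.
\end{equation}
For $\l\in\sigma(\cH_0)$ no nontrivial solution of $hu=\l u$ is square
integrable on a half-line. By induction along Jordan chains, the root vectors
of $\cH_\e$ at such $\l$ vanish outside $Q$. They thus belong to the space
$\Wo$ of functions in $W_2^2(Q)$ with zero Cauchy data at $a$ and $b$.

We shall also use the standard interpolation inequality
\begin{equation}\label{int}
\|u\|_{W_2^1(Q)}\le C\big(k^{-1}\|hu\|+k\|u\|\big),\qquad k\ge1.
\end{equation}

A \emph{point} is a pair $(\l,\rho)$ with $\rho+\rho^{-1}=D(\l)\ne\pm2$. It
is \emph{physical} if $|\rho|<1$. Given a point, let $\psi_\pm$ be nontrivial
solutions of $hu=\l u$ with $\psi_\pm(x+1)=\rho^{\pm1}\psi_\pm(x)$. Put
$W[u,v]:=p(u'v-uv')$ and consider the boundary conditions
\begin{equation}\label{bc}
W[u,\psi_-](a)=W[u,\psi_+](b)=0.
\end{equation}
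The inverse $\cG=\cG(\l,\rho):L_2(Q)\to W_2^2(Q)$ of $h-\l$ under these
conditions has the kernel
\begin{equation}\label{ker}
G(x,x')=\frac{\psi_-(\min\{x,x'\})\,\psi_+(\max\{x,x'\})}{W[\psi_-,\psi_+]}.
\end{equation}
At a physical point it is the resolvent of $\cH_0$ restricted to $Q$.

Let $k\ge1$ and write $\l=k^2+2k\om$. We define the \emph{amplitude}
$v=(v_1,v_2)$ of a function $u$ by
\[
u=p^{-1/4}\big(v_1\E^{\iu ky}+v_2\E^{-\iu ky}\big),\qquad
pu'=\iu kp^{1/4}\big(v_1\E^{\iu ky}-v_2\E^{-\iu ky}\big).
\]
Put $\Sigma:=\diag(1,-1)$. Differentiation shows that the equation
$(h-\l)u=2kf$ is equivalent to
\begin{gather}
v'=\big(\iu\om p^{-1/2}\Sigma+E\big)v+\mathbf f,\qquad
\mathbf f:=\iu p^{-1/4}f\,\big(\E^{-\iu ky},-\E^{\iu ky}\big),\label{sys}\\
E:=\frac{p'}{4p}\,\Xi+\frac{\iu}{\sqrt p}\,\Sigma
\Big(\om\,\Xi-\frac{q}{2k}(\I+\Xi)\Big),\qquad
\Xi:=\begin{pmatrix}0&\E^{-2\iu ky}\\ \E^{2\iu ky}&0\end{pmatrix}.\nonumber
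\end{gather}
Let $Y(x,\om)$ be the fundamental matrix of the homogeneous system with
$Y(0,\om)=\I$. In these variables the monodromy matrix is
$M=\E^{\iu kT\Sigma}Y(1,\om)$, and the amplitude of $2k\cG f$ equals
\begin{equation}\label{var}
Y(x)\Big(\int_a^xY^{-1}\mathbf f\di x'-(\I-P)\int_a^bY^{-1}\mathbf f\di x'\Big),
\qquad P:=\frac12+\frac{M-D/2}{\rho-\rho^{-1}}.
\end{equation}
Here $P$ is the eigenprojection of $M$ for the eigenvalue $\rho$.

\begin{lemma}\label{lm1}
\begin{enumerate}
\item On each bounded interval $\|Y^{\pm1}\|\le\E^{C(1+|\om|)}$. As
$k\to\infty$, we have $Y\to\E^{\iu\om y\Sigma}$ uniformly for bounded $x$ and
$\om\in\mathbb C$.
\item Suppose that along a sequence $k\to\infty$, $\om\to\om_*$, $\|u\|=1$
and $\|(h-\l)u\|\le2k\beta$, where $\beta$ is fixed. Then along a subsequence
the amplitudes converge uniformly on $\overline Q$ to some
$v_*\in W_2^1(Q;\mathbb C^2)$, and
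\begin{equation}\label{lim}
\int_Q|v_*|^2\di y=1,\qquad
\int_Q\Big|\frac{dv_*}{dy}-\iu\om_*\Sigma v_*\Big|^2\di y\le\beta^2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound is Gronwall's inequality. For bounded $\om$ the matrix $E$ is
bounded. By the Riemann--Lebesgue lemma and equicontinuity, its primitive
tends to zero locally uniformly. We have
$(\E^{-\iu\om y\Sigma}Y)'=\E^{-\iu\om y\Sigma}EY$. Since $Y'$ is bounded,
integration by parts proves Item~1.

In Item~2 we have $\|u'\|=\Odr(k)$ by (\ref{int}). Hence $v$ is bounded in
$L_2$, and by (\ref{sys}) also in $W_2^1$. A subsequence converges uniformly,
and weakly in $W_2^1$. For continuous $g=(g_1,g_2)$ the Riemann--Lebesgue
lemma gives
\begin{equation}\label{rl}
\big\|p^{-1/4}(g_1\E^{\iu ky}\pm g_2\E^{-\iu ky})\big\|^2\to\int_Q|g|^2\di y.
\end{equation}
Taking $g=v_*$, we get the first relation in (\ref{lim}). Now pair
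(\ref{sys}) with an arbitrary $g$. Since $Ev\to0$ weakly and $\|f\|\le\beta$,
it follows from (\ref{rl}) that
\[
\Big|\int_Q\Big\langle\frac{dv_*}{dy}-\iu\om_*\Sigma v_*,g\Big\rangle\di y\Big|
\le\beta\Big(\int_Q|g|^2\di y\Big)^{1/2}.
\]
This is the second relation.
\end{proof}

For a real solution $u$ we call
$\chi_k:=ky+\arg v_1=\arg(p^{1/4}u-\iu k^{-1}p^{3/4}u')$ its \emph{phase}.
This is a Pr\"ufer angle, and $u$ vanishes exactly where
$\chi_k\in\pi/2+\pi\mathbb Z$. By Lemma~\ref{lm1}, the phase of a solution of
$hu=k^2u$ increases over $Q$ by $k\ell+o(1)$. In particular, the square root
of the $m$-th Dirichlet eigenvalue of $h$ on $Q$ is $\pi m/\ell+o(1)$.

The next lemma describes the monodromy matrix on the scale of the lacuna.

\begin{lemma}\label{lm2}
Let $n\to\infty$, $k=k_n$, $\om\to0$ along a sequence, and put
$N:=(-1)^n(M-D/2)$. If $\g_n=0$ and $\l\ne c_n$, a scalar multiple of $N$
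tends to $\Sigma$. If $\g_n>0$, there are $\beta_n>0$ and
$\vartheta_n\in[0,\pi)$, independent of $\l$, such that
\begin{equation}\label{mon}
\beta_n^{-1}\E^{-\iu\vartheta_n\Sigma}N\E^{\iu\vartheta_n\Sigma}
=\begin{pmatrix}\iu z&1\\1&-\iu z\end{pmatrix}+o(1+|z|),\qquad
z:=\frac{2(\l-c_n)}{\g_n}.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $N$ is the traceless part of $Y(1,\om)$. Hence
$N\to\iu\Sigma\sin\om T$ locally uniformly in $\mathbb C$, together with its
derivative. If $u$ has the amplitude $(v_1,v_2)$, then $\bar u$ has the
amplitude $(\bar v_2,\bar v_1)$. So for real $\om$ the diagonal of $N$ is
imaginary and $N_{21}=\overline{N_{12}}$. Therefore the diagonal vanishes at
a real point $\om_n\to0$. Write
$N_{12}(\om_n)=\beta_n\E^{2\iu\vartheta_n}$, $\beta_n\ge0$. For $\om\to0$,
\begin{equation}\label{tay}
N(\om)=N(\om_n)+(\om-\om_n)\big(\iu T\Sigma+o(1)\big).
\end{equation}
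At $\om_n$ we have $D^2/4-1=-\det N=\beta_n^2\ge0$. By (\ref{edges}), $\om_n$
therefore corresponds to a point of $[\mu_n^-,\mu_n^+]$.

If $\beta_n=0$, the monodromy matrix is scalar there. The lacuna is then
degenerate, and (\ref{tay}) gives the claim. If $\beta_n>0$, the point lies
inside the lacuna. At the edges $\om^\pm$ we have $\det N=0$, so (\ref{tay})
yields $T(\om^\pm-\om_n)=\pm\beta_n(1+o(1))$. Hence
$T(\om-\om_n)=\beta_n(z+o(1+|z|))$, and (\ref{tay}) becomes (\ref{mon}).
\end{proof}

The matrix in (\ref{mon}) is Hermitian when $\RE z=0$. This is the reason for
cutting the plane through the midpoints of the lacunas. For $R\ge2$ we
introduce the half-discs
\[
B_n^\pm:=\{\l:\ |\l-c_n|<R\g_n,\ \pm\RE(\l-c_n)>0\}.
\]

\begin{lemma}\label{lm3}
There exist $R\ge2$ and $n_0$, depending only on $p,q,Q,\d$, such that for
$n\ge n_0$
\begin{equation}\label{key}
\|\cG(\l,\rho)f\|\le(1+\d)\frac{\ell}{\pi k_n}\|f\|
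\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] the point is physical, $\l\in\Pi_n$ and $|\l-c_n|\ge R\g_n$;
\item[(b)] $\g_n>0$, $\l\in\partial B_n^\pm$, and $\rho$ is either
multiplier.
\end{enumerate}
In addition, for $n\ge n_0$, real $\l\in\Pi_n$ and $u\in\Wo$,
\begin{equation}\label{key2}
\|u\|\le(1+\d)\frac{\ell}{2\pi k_n}\|(h-\l)u\|.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that for every $R$ the estimate (\ref{key}) fails for arbitrarily
large $n$. Put $k=k_n$. We can then choose a sequence of counterexamples with
$R\to\infty$, $n\to\infty$ and $R\g_n/k\to0$. It gives functions $u$
satisfying (\ref{bc}) and
\[
\|u\|=1,\qquad\|(h-\l)u\|\le2k\beta,\qquad
\beta:=\frac{\pi}{2\ell(1+\d)}.
\]
In case (b), $\om\to0$. In case (a), $|\RE\om|\le\pi/(2T)+o(1)$, and the
spectral theorem for $\cH_0$ gives $|\IM\om|\le\beta$. Passing to a
subsequence, we may assume that $\om\to\om_*$ and that (\ref{lim}) holds. We
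may also assume that unit eigenvectors of $M$ for $\rho^{\pm1}$ converge to
vectors $\xi_\pm$. By (\ref{bc}),
\[
v_*(a)\in\mathbb C\,\E^{\iu\om_*y(a)\Sigma}\xi_-,\qquad
v_*(b)\in\mathbb C\,\E^{\iu\om_*y(b)\Sigma}\xi_+.
\]
Recall that the operator of integration from an endpoint has the norm
$2\ell/\pi$ in $L_2(0,\ell)$.

Let $\om_*=0$. Along a subsequence, either $\g_n=0$, or $|z|\to\infty$, or
$z$ tends to a point of the imaginary axis. In each case, by Lemma~\ref{lm2},
a scalar multiple of $N$ converges along a further subsequence to a Hermitian
matrix with distinct eigenvalues. So $\xi_-$, $\xi_+$ form an orthonormal
basis. Each coordinate of $v_*$ in this basis vanishes at an endpoint of $Q$.
Then (\ref{lim}) gives $1\le2\ell\beta/\pi$, a contradiction.

Let $\om_*\ne0$. Then we are in case (a), and the limit
$\E^{\iu\om_*T\Sigma}$ of $(-1)^nM$ has distinct eigenvalues. So $\xi_\pm$
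are, up to factors, the two coordinate vectors. Suppose that $\xi_+$ is the
first one; the other case is symmetric. Then $v_{*,1}(a)=v_{*,2}(b)=0$, and
$\IM\om_*\ge0$ because $|\rho|<1$. With $g:=dv_*/dy-\iu\om_*\Sigma v_*$ we
have, in the variable $y$,
\[
v_{*,1}=\int_{y(a)}^y\E^{\iu\om_*(y-y')}g_1\di y',\qquad
v_{*,2}=-\int_y^{y(b)}\E^{\iu\om_*(y'-y)}g_2\di y'.
\]
Both kernels have modulus at most one, so again $1\le2\ell\beta/\pi$.

If (\ref{key2}) fails for arbitrarily large $n$, we obtain (\ref{lim}) with
real $\om_*$, with $\beta<\pi/\ell$ and with $v_*(a)=v_*(b)=0$. This
contradicts Wirtinger's inequality for $\E^{-\iu\om_*y\Sigma}v_*$.
\end{proof}

We finally recall some facts from \cite{GoS}. Consider a holomorphic family
of Fredholm operators of index zero on a domain, invertible at some point.
The points where it is not invertible, its characteristic values, are
isolated and have finite multiplicities. These are unchanged under
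multiplication by invertible holomorphic families. For a family of the form
$\I+{}$(finite rank), the multiplicity is the order of the zero of the
determinant. For $\cH_\e-\l$ it is the algebraic multiplicity. The total
multiplicity inside a contour is preserved under continuous deformations
which keep the family invertible on the contour.

We apply this to the operator $\cP_\e:W_2^2(Q)\to L_2(Q)\oplus\mathbb C^2$,
\[
\cP_\e u:=\big((h-\l-\e\cL)u,\ W[u,\psi_-](a),\ W[u,\psi_+](b)\big).
\]
For $|\e|<\e_0$ it is Fredholm of index zero for all $\l$. Indeed,
$h-\e\cL$ is a small perturbation of the operator $h$ of index two, and the
remaining terms are compact. The operator $\cP_\e\cP_0^{-1}$ is block
triangular with the diagonal blocks $\I-\e\cL\cG$ and $\I$. At physical
points the same is true of $(\cH_\e-\l)(\cH_0-\l)^{-1}$ in
$L_2(Q)\oplus L_2(\mathbb R\setminus Q)$. This proves the following lemma.

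\begin{lemma}\label{lm4}
Near any point, the families $\cP_\e$ and $\I-\e\cL\cG$ have the same
characteristic values with the same multiplicities. Near a physical point,
these are the eigenvalues of $\cH_\e$ with their algebraic multiplicities.
\end{lemma}

\section{Proof of Theorems~\ref{th1},~\ref{th2}}

\begin{proof}[Proof of Theorem~\ref{th2}]
An eigenfunction $u$ for $\l\in\Pi_n\cap\sigma(\cH_0)$ belongs to $\Wo$, and
$\|(h-\l)u\|\le|\e||u|_\nu$. For $n\ge n_0$ we use (\ref{key2}) with $\d/2$
in place of $\d$, the bound $\l\le k_n^2+Ck_n$, and (\ref{int}). They give
\[
|u|_\nu\le\Big(\Big(1+\frac\d2\Big)\frac{\nu n\ell}{2T}+C\Big)\|(h-\l)u\|.
\]
For $n<n_0$ the same follows from the estimate for the Cauchy problem. Hence
$1\le1-\d^2/4+C|\e|$, which is impossible for small $\e_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Embedded eigenvalues are excluded by Theorem~\ref{th2}. For an edge
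$\mu=\mu_n^\pm$ of a non-degenerate lacuna we write $\vp=\vp_n^\pm$ and put
\[
\l(t):=\mu\mp\g_n\frac{t^2}{1+t^2}.
\]
For $n\ge1$ the map $t^2\mapsto\l$ takes the unit disc conformally onto the
half-plane $\pm\RE(\l-c_n)>0$.

Take $R$, $n_0$ from Lemma~\ref{lm3}, and enlarge $n_0$ so that
$B_n^\pm\subset\Pi_n^\pm$ for $n\ge n_0$. For such $n$ let
$\Omega:=\{|t|<1:\l(t)\in B_n^\pm\}$. This is a Jordan domain, symmetric under
$t\mapsto-t$ and containing the disc $|t|\le1/2$. For $n<n_0$ let
$\Omega:=\{|t|<s\}$, where $s\le1/2$ is so small that
$\l(\overline\Omega)\subset\Pi_n^\pm$ for all these $n$. In all cases
$\Omega\supset\{|t|<s\}$, and $|1+t^2|\ge c$ in $\Omega$. For a degenerate
lacuna we put $\Omega:=\emptyset$.

\emph{Step 1: a uniform estimate.} We claim that for small $\e_0$
\begin{equation}\label{unif}
|\cG f|_\nu\le r_n^{-1}\|f\|
\end{equation}
at all points over $\l(\partial\Omega)$, and at all physical points over
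$\Pi_n^\pm\setminus\l(\Omega)$.

Let $n\ge n_0$ and $u=\cG f$. In case (a) of Lemma~\ref{lm3} we have
$|\IM\l|\,\|u\|\le\|f\|$ and $|\RE\l|\le k_n^2+Ck_n$. In case (b) we have
$|\l|\le k_n^2+Ck_n$. So the equation $hu=\l u+f$ together with (\ref{key})
and (\ref{int}) gives
\[
r_n|u|_\nu\le r_n\Big((1+\d)\frac{\nu n\ell}{T}+C\Big)\|f\|
\le(1-\d^2+C\e_0)\|f\|.
\]
For $n<n_0$ it suffices to show that $\cG:L_2(Q)\to W_2^2(Q)$ is uniformly
bounded at the points in question. For large $|\l|$ this follows from the
spectral theorem. For bounded $\l$ it follows from (\ref{var}), since $P$ is
bounded away from the edges of non-degenerate lacunas. Indeed, at a
degenerate lacuna $M-D/2$ vanishes, while $\rho-\rho^{-1}=\sqrt{D^2-4}$ has a
simple zero.

By (\ref{unif}), $\|\e\cL\cG\|\le\eta<1$ at all these points. This proves
Item~1. It also shows that all eigenvalues in $\Pi_n^\pm$ lie in
$\l(\Omega)$.

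\emph{Step 2: continuation to $\Omega$.} The quotient $(D^2-4)/t^2$ is a
holomorphic function of $\l$ without zeros on $\l(\overline\Omega)$. Hence
there is a multiplier $\rho(t)$, holomorphic on $\overline\Omega$, with
$\rho(-t)=1/\rho(t)$. In $\Omega$ we have $\l(t)\in\sigma(\cH_0)$ exactly
when $\RE t=0$. We can therefore choose $\rho$ so that the point
$(\l(t),\rho(t))$ is physical exactly when $\RE t>0$.

Take a column of $M-\rho^{-1}$ which is not identically zero, and divide out
the common zeros of its entries. We obtain a nontrivial Floquet solution
$\psi_+(\cdot,t)$, holomorphic on $\overline\Omega$. Put
$\psi_-(\cdot,t):=\psi_+(\cdot,-t)$. At $t=0$ both are equal to a non-zero
multiple of $\vp$.

Differentiate the equation for $\psi_+$ in $\l$ and integrate it against
$\psi_-$. This gives the first, classical, identity in
\[
\frac{\int_0^1\psi_-\psi_+\di x}{W[\psi_-,\psi_+]}
=\frac{\dot D}{\rho-\rho^{-1}}
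=\pm\frac1{2t}\sqrt{\frac{|\dot D(\mu)|}{\g_n}}+\Odr(t),\qquad t\to0.
\]
The second one follows from
$(\rho-\rho^{-1})^2=4|\dot D(\mu)|\g_nt^2+\Odr(t^4)$ and the signs of
$D(\mu)$ and $\dot D(\mu)$. Thus $W[\psi_-,\psi_+]$ has a simple zero at
$t=0$. It has no other zeros in $\overline\Omega$. By (\ref{ker}) and the
normalization of $\vp$,
\begin{equation}\label{lau}
\cG(t)=\pm t^{-1}(\cdot,\vp)\vp+\cR(t),
\end{equation}
where $\cR$ is holomorphic on $\overline\Omega$. Since $P(t)+P(-t)=\I$, the
even part of $\cG(t)$ is given by (\ref{var}) with $P=1/2$. Hence
$\cR(0)=\cG_{n,0}^\pm$.

\emph{Step 3: the root.} With this choice of $\psi_\pm$, the family
$\cP_\e(t)$ is holomorphic on $\overline\Omega$, including $t=0$. Split $u$
into a function with zero Cauchy data at $a$ and a solution of $hu=\l u$.
Then $\cP_0$ becomes block triangular. One diagonal block is invertible. The
other is a $2\times2$ matrix whose determinant is a non-vanishing multiple of
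$W[\psi_-,\psi_+]$. So $t=0$ is the only characteristic value of $\cP_0$, and
it has multiplicity one.

By (\ref{unif}), $\cP_\e$ is invertible on $\partial\Omega$ for all
$|\e|<r_n$. It therefore has exactly one characteristic value $t(\e)$ in
$\Omega$, of multiplicity one. Near this value, the Lyapunov--Schmidt
reduction gives a scalar equation which is holomorphic in $(t,\e)$ and has a
simple root in $t$. So $t(\e)$ is holomorphic. Since $t(0)=0$ and
$|t(\e)|<1$, the Schwarz lemma and Cauchy's inequalities give
$|t(\e)|\le\eta$ and $|t_j|\le r_n^{-j}$. By Lemma~\ref{lm4} this proves
Item~2, except for the formulas for $t_1$ and $t_2$.

\emph{Step 4: asymptotics.} We use the reduction to a scalar equation from
\cite{S,G,BG}, now with uniform bounds. By (\ref{unif}) and the maximum
principle, $|t\cG(t)f|_\nu\le r_n^{-1}\|f\|$ in $\Omega$. The value at $t=0$
and Cauchy's inequalities give
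\[
\|\vp\|\,|\vp|_\nu\le r_n^{-1},\qquad
|\cR(t)f|_\nu+|\cR'(t)f|_\nu\le Cr_n^{-1}\|f\|,\quad|t|\le s/2.
\]
For $\eta\le c$ and $|t|\le s/2$ we can thus define
\[
\cA(t):=(\I-\e\cL\cR(t))^{-1},\qquad F(t):=\pm\e(\cA(t)\cL\vp,\vp).
\]
They satisfy $\|\cA-\I\|\le C\eta$, $|F|\le2\eta<s/2$ and $|F'|\le C\eta^2$.

For $t\ne0$, formula (\ref{lau}) turns the equation $f=\e\cL\cG(t)f$ into
\[
f=\pm\e t^{-1}(f,\vp)\cA(t)\cL\vp.
\]
It has a nontrivial solution if and only if $t=F(t)$. By Rouch\'e's theorem
the last equation has exactly one root in $|t|<s/2$. If either this root or
$t(\e)$ is non-zero, they coincide by Lemma~\ref{lm4}. So they always
coincide. Hence $|t(\e)-F(0)|\le C\eta^2|t(\e)|$. Since $F(0)=F_n^\pm$, this
gives the first estimate in Item~3 and the formulas for $t_1$, $t_2$.

Finally, on $Q$ the eigenfunction is
\[
\psi=\e\cG(t)\cA(t)\cL\vp=\vp+\e\cR(t)\cA(t)\cL\vp,\qquad t=t(\e).
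\]
The bounds for $\cR$, $\cR'$ and $\cA-\I$ give the estimate for $\psi$.
\end{proof}

\section{Proof of Theorem~\ref{th3}}

For $\tau_n<1/2$ the theorem follows from Theorem~\ref{th1}. Let
$\tau:=\tau_n\ge1/2$ and $k:=k_n$. Then $k\ge c/\e$ and $\tau\le C\e k$. In
this section $o(\cdot)$ refers to $\e\to0$ and is uniform in $n$, $\nu$,
$\cL$ and $\l$. We parametrize the lacuna by
\[
\l=c_n+\tfrac12\g_n\cos\theta,\qquad0<\theta<\pi.
\]
We take $J=[c_n,\mu_n^+)$, that is, $\theta\le\pi/2$. For the other half one
replaces $\theta$ by $\pi-\theta$ and the index $j$ below by $-1-j$.

Let $\psi_\pm$ be the real Floquet solutions at the physical point over $\l$.
Let $Q'=(a',b')\supseteq Q$, where $|Q'\setminus Q|\le C/k$. By $\cB_\l$ we
denote the self-adjoint operator $h$ in $L_2(Q')$ with the conditions
(\ref{bc}) imposed at $a'$ and $b'$.

\begin{lemma}\label{lm5}
The eigenvalues of $\cB_\l$ can be numbered as $e_{j_0}<e_{j_0+1}<\dots$ so
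that $j=o(k)$ is equivalent to $e_j=k^2(1+o(1))$, and for such $j$
\begin{equation}\label{ej}
e_j-\l=\frac{\pi k}{\ell}\Big(2j+\frac{2\theta}{\pi}+o(1+|j|)\Big).
\end{equation}
One can choose $Q'$, independent of $\l$, so that $j_0$ is constant and
$\psi_-(a')\psi_+(b')\ne0$ throughout the lacuna.
\end{lemma}

\begin{proof}
For $z=\cos\theta$ the matrix in (\ref{mon}) has the eigenvalues
$\mp\sin\theta$ and the eigenvectors $(1,-\iu\E^{\mp\iu\theta})$. Its
eigenspaces are one-dimensional also for $\theta=0,\pi$. So the eigenvectors
of the left-hand side of (\ref{mon}) approach these vectors uniformly in
$\theta$. The solution $\psi_+$ corresponds to the negative eigenvalue of
$N$. By Lemma~\ref{lm1}, the phase of $\psi_\pm$ on $\overline{Q'}$ is
therefore
\begin{equation}\label{ph}
\chi_k=ky+\vartheta_n+\frac\pi4\pm\frac\theta2+o(1)\pmod\pi.
\end{equation}

By Sturm's theorem, the increments of $\chi_k$ over $Q'$ for the consecutive
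eigenfunctions are $\Theta,\Theta+\pi,\dots$, where $|\Theta|\le\pi$. Put
$\ell':=y(b')-y(a')$. By (\ref{ph}), $\Theta=k\ell'+\theta+\pi j_0+o(1)$ for
an integer $j_0$, and this fixes the numbering. The increment for $e_j$ is
then $k\ell'+\theta+\pi j+o(1)$.

Interlacing with the Dirichlet eigenvalues gives
$\sqrt{e_j}=\pi(j-j_0)/\ell'+\Odr(1)$ for large $j-j_0$. This proves the
stated equivalence. If $\varkappa:=\sqrt{e_j}=k(1+o(1))$, then
$\chi_k-\chi_\varkappa=o(1)$. By Lemma~\ref{lm1} the same increment thus
equals $\varkappa\ell'+o(1)$. Hence $(\varkappa-k)\ell'=\pi j+\theta+o(1)$,
and (\ref{ej}) follows in view of (\ref{edges}).

As $\theta$ varies, the phases (\ref{ph}) at $a'$ and $b'$ sweep intervals of
length $\pi/2+o(1)$. Moving $a'$ and $b'$ outwards by $\Odr(1/k)$, we centre
these intervals at multiples of $\pi$. Then $\psi_-(a')\psi_+(b')\ne0$.
Moreover, $\Theta$ is continuous in $\l$, so $j_0$ is constant.
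\end{proof}

\begin{proof}[Proof of Item 1]
Choose $Q'$ as in the last assertion of the lemma. For $0\le s\le\e$ the
operator $\cB_\l-s\cL$ is self-adjoint and bounded below, and it has compact
resolvent. Let $e_j(\l,s)$, $j\ge j_0$, be its eigenvalues in non-decreasing
order. The multiplicity of $\l$ as an eigenvalue of $\cH_\e$ is the number of
indices $j$ with
\begin{equation}\label{cross}
e_j(\l,\e)=\l.
\end{equation}

By symmetry, $\cL$ is also bounded from $L_2(Q)$ to $W_2^2(Q)^*$. By
interpolation, $(\cL u,u)$ extends to a uniformly bounded form on $W_2^1(Q)$.
For small $\e_0$ the closed form of $\cB_\l-\e\cL$ is therefore
\[
\int_{Q'}\big(p|u'|^2+q|u|^2\big)\di x-\e(\cL u,u)
-m_+|u(b')|^2+m_-|u(a')|^2,\qquad u\in W_2^1(Q').
\]
Here $m_+=(p\psi_+'/\psi_+)(b')$ and $m_-=(p\psi_-'/\psi_-)(a')$ are the Weyl
functions. In the lacuna $m_+$ increases and $m_-$ decreases. By the min-max
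principle $e_j(\l,\e)$ does not increase in $\l$. So for each $j$ equation
(\ref{cross}) has at most one root.

It remains to find which $j$ can occur. Let $u$ be a normalized eigenfunction
of $\cB_\l-s\cL$ for the eigenvalue $e_j$. Then
$\|hu\|\le|e_j|+s\|\cL u\|$, and $\|\cL u\|\le(\nu+C/k)\|hu\|+Ck$ by
(\ref{int}). The eigenvalues are piecewise analytic in $s$, with derivatives
of the form $-(\cL u,u)$ \cite[Ch.~VII]{K}. Hence
\[
|\partial_se_j|\le(1+C\e)\big((\nu+C/k)|e_j|+Ck\big).
\]
Assume (\ref{cross}) and integrate from $s=\e$ to $s=0$. We get
$e_j(\l,s)=k^2(1+o(1))$, and then
\[
|e_j(\l,0)-\l|\le(1+o(1))\,\e(\nu k^2+Ck)=\frac{\pi k}{\ell}\,\tau(1+o(1)).
\]
By (\ref{ej}), $|2j+2\theta/\pi|\le(1+\d)\tau$ for small $\e_0$. For
$0<\theta\le\pi/2$ and $j=0,-1,1,-2,2,\dots$, the left-hand side is at least
$0,1,2,3,4,\dots$, respectively. So at most $1+\lfloor(1+\d)\tau\rfloor$
indices occur.
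\end{proof}

\begin{proof}[Proof of Item 2]
Now take $Q'=Q$, so that $\cG=(\cB_\l-\l)^{-1}$. Let
$m:=1+\lfloor(1-\d)\tau\rfloor$. We fix $\l$ by $2\theta/\pi=\d/2$ for odd
$m$, and by $2\theta/\pi=1-\d/2$ for even $m$. Then $\|\cG\|\le C/k$ in
$L_2(Q)$ by (\ref{ej}). Let $Z_\pm$ be the span of the eigenfunctions of
$\cB_\l$ with
\[
0<\pm(2j+2\theta/\pi)\le(1-\d/2)\tau.
\]
Since $m-1+\d/2\le(1-\d/2)\tau$, the dimension of $Z_+\oplus Z_-$ is at least
$m$. It is also at least $(1-\d/2)\tau-1$. Put
$\Gamma:=(1-\d/2)\e\nu k^2$. By (\ref{ej}) and (\ref{tau}),
\begin{equation}\label{sign}
\pm(\cG f,f)\ge(1-o(1))\,\Gamma^{-1}\|f\|^2
\end{equation}
for $f\in Z_\pm$. We construct subspaces $X_\pm$ with three properties:
(\ref{sign}) holds on $X_\pm$; the sum $X:=X_++X_-$ has dimension at least
$m$; and each $f\in X$ can be written as
\begin{equation}\label{rep}
f=hg,\qquad g\in\Wo,\qquad\|g\|\le(1+o(1))k^{-2}\|f\|.
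\end{equation}

If $\tau\ge12/\d$, take $X_\pm:=h(Z_\pm\cap\Wo)\subset Z_\pm$. The functions
in $Z_\pm$ already satisfy one condition at each endpoint. So
$\dim X\ge(1-\d/2)\tau-5\ge m$. Property (\ref{rep}) holds because all the
eigenvalues involved equal $k^2(1+o(1))$.

If $\tau<12/\d$, the dimension of $Z_+\oplus Z_-$ is bounded. By
Lemma~\ref{lm1} and (\ref{rl}), its elements satisfy
$|u|+k^{-1}|u'|\le C\|u\|$ pointwise. Choose $\zeta\in C_0^\infty(Q)$ with
$0\le\zeta\le1$, equal to one outside a set of length $2k^{-1/2}$, and such
that $|\zeta'|^2+|\zeta''|\le Ck$. Then
$\|k^{-2}h(\zeta u)-u\|=o(1)\|u\|$ on $Z_+\oplus Z_-$. Since
$\|\cG\|\le C/k\le C/\Gamma$, the spaces $X_\pm:=h(\zeta Z_\pm)$ have all
three properties.

Let $P_X$ be the orthogonal projection onto $X$, and let
$\cG_X:=P_X\cG|_X$. By (\ref{sign}) the sum $X_++X_-$ is direct. The min-max
principle then shows that the self-adjoint operator $\cG_X$ is invertible,
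with $\|\cG_X^{-1}\|\le(1+o(1))\Gamma$. Define the symmetric operator
\[
\cL:=\e^{-1}\cG_X^{-1}P_X.
\]
For $u\in W_2^2(Q)$ and $f$ as in (\ref{rep}) we have $(u,f)=(hu,g)$. Hence
$\|P_Xu\|\le(1+o(1))k^{-2}\|hu\|$, and $\|\cL u\|\le\nu\|hu\|$ for small
$\e_0$. Finally, $\e\cL\cG f=f$ for all $f\in X$. Thus
$(\cH_0-\l)^{-1}X$ lies in the kernel of $\cH_\e-\l$.
\end{proof}

\section{Proof of Theorem~\ref{th4}}

We remove a part of the unperturbed spectrum by a finite-rank correction, in
the spirit of Markus and Matsaev \cite{MM}. We then apply Jensen's formula to
a determinant, as is usual in counting resonances.

For $\tau_n<1/2$ the first assertion follows from Theorem~\ref{th1}. Let
$\tau:=\tau_n\ge1/2$, $k:=k_n$ and $\l=k^2+2k\om$. Again $k\ge c/\e_0$ and
$\tau\le C\e_0k$. By (\ref{int}) and (\ref{tau}), the operator $\cV:=\e\cL$
satisfies
\begin{equation}\label{V}
\|\cV u\|\le C_1\big(|\e|\,\|(h-k^2)u\|+\tau k\|u\|\big).
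\end{equation}
We take $C_1$ twice as large as needed. The argument below uses no other
estimate for $\cV$.

Let $\cB$ be either $\cH_0$ or the Dirichlet realization $\cH_D$ of $h$ on
$Q$, and let $\cE$ be a spectral projection of $\cB$. Suppose that, in the
$\om$-plane, the corresponding part of the spectrum lies at a distance at
least $d$ from $\om$. Then (\ref{V}) and the spectral theorem give
\begin{equation}\label{far}
\|\cV(\cB-\l)^{-1}\cE\|\le C_1\Big(|\e|+\frac{|\e||\om|+\tau}{d}\Big).
\end{equation}
Put $S:=K\tau$. We choose first $K\ge2$ large and then $\e_0$ small, so that
the following holds.
\begin{enumerate}
\item[(i)] The strips $\Pi_j$, $|j-n|\le\tau$, lie in $|\RE\om|\le S/2$.
\item[(ii)] The right-hand side of (\ref{far}) is at most $1/4$ if
$2d\ge\max\{S,|\om|\}$.
\item[(iii)] In the $\om$-plane, the eigenvalues of $\cH_D$ in $[-10S,10S]$
are at mutual distances at least $c$, and the bands fill at least half of
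$[-S,S]$.
\end{enumerate}
For (iii) we use the asymptotics of the Dirichlet eigenvalues and
(\ref{edges}). By (i) and (ii), the eigenvalues to be counted lie in
$|\om|\le S$.

From now on $|\om|\le5S$, and $\cE$ is the spectral projection of $\cH_D$
corresponding to $[-10S,10S]$. Its rank is at most $C\tau$, and
$\|\cV\cE\|\le C\tau k$. At every point, physical or not, we write
\[
\cV\cG=\cK_1+\cK_2,\qquad\cK_1:=\cV(\cH_D-\l)^{-1}(\I-\cE).
\]
The operator $\cK_1$ is holomorphic, and $\|\cK_1\|\le1/4$. For
$\l\notin\sigma(\cH_D)$ the difference $\cG-(\cH_D-\l)^{-1}$ has rank at most
two. So $\cK_2$ differs from $\cV(\cH_D-\l)^{-1}\cE$ by an operator of rank at
most two. By (iii), the rank and the singular values of $\cK_2$ satisfy
\[
\operatorname{rank}\cK_2\le C\tau,\qquad s_{j+3}(\cK_2)\le C\tau/j,\quad j\ge1.
\]
By continuity this also holds for $\l\in\sigma(\cH_D)$. Put
$w:=\rho-\rho^{-1}$. Lemma~\ref{lm1}, (\ref{var}) and (\ref{V}) give
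$|w|\le\E^{C\tau}$ and $\|\cK_2\|\le\E^{C\tau}(1+|w|^{-1})$. We define
\[
\Delta(\om,\rho):=w^3\det\big(\I-(\I-\cK_1)^{-1}\cK_2\big).
\]
Since $|\det(\I-\cK)|\le\prod_j(1+s_j(\cK))$ and
$\prod_{j\le m}(1+m/j)\le4^m$, we obtain $|\Delta|\le\E^{C\tau}$ at all
points.

Let $\Delta_0(\om)$ be the value of $\Delta$ at the physical point. At
$\om=\pm\iu S$ we have $\|\cV\cG\|\le1/4$ by (ii), and hence
$\|(\I-\cK_1)^{-1}\cK_2\|\le2/3$. The function $w^2=D^2-4$ has order $1/2$
and only real zeros. By Hadamard's factorization its modulus increases with
$|\IM\l|$ on vertical lines. At $\om=\pm\iu$ it tends to $4\sinh^2T$ as
$n\to\infty$. Since $S\ge1$, it follows that
\begin{equation}\label{low}
|\Delta_0(\pm\iu S)|\ge\E^{-C\tau}.
\end{equation}

The function $\Psi(\om):=\Delta(\om,\rho)\Delta(\om,\rho^{-1})$ is
single-valued and bounded by $\E^{C\tau}$. Its singularities at the zeros of
$w$ are removable, so it is holomorphic for $|\om|<5S$. We need a lower bound
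for $\Psi$ at one point.

Consider $\Phi(\om):=\Delta_0(\om)\overline{\Delta_0(\bar\om)}$ in the upper
half of the disc. It is holomorphic there and bounded by $\E^{C\tau}$, and
$|\Phi(\iu S)|\ge\E^{-C\tau}$ by (\ref{low}). Let $I$ be the part of $[-S,S]$
which lies inside the bands. On $I$ the limits of the physical multiplier
from above and from below are reciprocal. So the boundary values of $|\Phi|$
on $I$ equal $|\Psi|$. By (iii) and scaling, the harmonic measure of $I$ in
the half-disc, seen from $\iu S$, exceeds an absolute positive constant. The
two-constants theorem therefore gives a point $\om_0\in I$ with
$|\Psi(\om_0)|\ge\E^{-C\tau}$.

Jensen's formula in the disc $|\om-\om_0|<4S$ now shows that $\Psi$ has at
most $C\tau$ zeros in $|\om-\om_0|\le3S$. By Lemma~\ref{lm4}, the operator
$\cH_0-\cV$ has at most $C\tau$ eigenvalues outside $\sigma(\cH_0)$ in the
disc $|\om|<2S$.

It remains to include the embedded eigenvalues with $|\om|\le S$. Let $X$ be
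any finite-dimensional invariant subspace spanned by their root vectors. Its
elements vanish outside $Q$. Let $P_X$ be the orthogonal projection onto $X$.
For small $\alpha>0$ the operator $\cV-\iu\alpha P_X$ still satisfies
(\ref{V}). The space $X$ is invariant for $\cH_\e+\iu\alpha P_X$, and its
eigenvalues are shifted off the real axis by $\iu\alpha$. The finitely many
non-embedded eigenvalues in $|\om|\le S$ move continuously with $\alpha$. For
small $\alpha$ they stay in $|\om|<2S$ and away from the shifted ones. Hence
their number plus $\dim X$ is at most $C\tau$. This proves the first
assertion.

For the second one, cover the indices $0\le j\le C\sqrt\Lambda$ by consecutive
blocks $\{n,\dots,n+\lfloor\tau_n\rfloor\}$. The number of eigenvalues in the
strips of a block is at most a constant times the length of the block. Since
$\tau_n\le n$ for small $\e_0$, the total length is at most $C\sqrt\Lambda$.
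\qed

\section{Examples}

The first three examples prove Theorem~\ref{th5}. In them $\tau_n\ge1$, so
$k:=k_n\to\infty$ as $\e\to0$. They rest on the following observation. Let
$X\subset W_2^2(Q)$ be finite-dimensional, and let a linear map
$\cV:X\to L_2(Q)$ satisfy
\begin{equation}\label{ext}
\|\cV u\|\le|\e|\nu\|hu\|.
\end{equation}
Then $\cV$ is the restriction of $\e\cL$ for some $\cL\in\mathfrak L_\nu$ of
finite rank. Indeed, extend the map $hu\mapsto\cV u$ by zero on $(hX)^\perp$
and compose it with $h$.

Let $\l=k^2+2k\om$, where $\om$ is bounded and $\IM\om\to0$. Let $\psi$ be a
solution of $h\psi=\l\psi$ whose amplitude at zero is $(1,0)+o(1)$. By
Lemma~\ref{lm1}, $\psi=p^{-1/4}\E^{\iu(k+\om)y}+o(1)$ and
$p^{1/2}\psi'=\iu k(\psi+o(1))$. Let $A$ be a fixed non-zero smooth function
of $s:=\pi(y-y(a))/\ell\in[0,\pi]$. Then
\begin{equation}\label{wkb}
(h-\l)(A\psi)=-\frac{2\pi\iu k}{\ell}\Big(\frac{dA}{ds}\psi+o(1)\Big),\quad
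|\e|\nu\|h(A\psi)\|=\frac{\pi k}{\ell}\tau_n\|A\psi\|(1+o(1)).
\end{equation}
So for small $\e$ the map $\cV=h-\l$ satisfies (\ref{ext}) on the span of
$A\psi$, provided $\tau_n$ exceeds
$2\|dA/ds\|_{L_2(0,\pi)}/\|A\|_{L_2(0,\pi)}$ by a fixed amount.

\medskip
\textbf{1. An eigenvalue far from the edges.} Let $\om=\pi/(4T)+\iu/k$. The
eigenvectors of $M$ tend to the coordinate vectors, so we may take for $\psi$
a Floquet solution. It decays at one of the infinities, say at $+\infty$; the
other case is symmetric. Choose $A$ close to $\sin(s/2)$ in $W_2^1(0,\pi)$,
equal to zero near $0$ and to one near $\pi$. Extend it by these constants.
Then $A\psi\in W_2^2(\mathbb R)$, and for $\tau_n\ge1+\d$ it is an
eigenfunction of the resulting operator $\cH_\e$.

\medskip
\textbf{2. An embedded eigenvalue.} Let $\l\in\Pi_n$ be real. Choose
$A\in C_0^\infty(0,\pi)$ close to $\sin s$ in $W_2^1(0,\pi)$. For
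$\tau_n\ge2+\d$ the function $A\psi$ is an eigenfunction.

\medskip
\textbf{3. Jordan chains.} Let $\l\in\Pi_n$ be real. The functions
\begin{align*}
A_1&=\frac{3\sin s-\sin3s}{\sqrt{10}},&A_2&=\frac{\cos s-\cos3s}{\sqrt2},\\
A_3&=\frac{\sin s+3\sin3s}{\sqrt{10}},&A_4&=\frac{\cos s+\cos3s}{\sqrt2}
\end{align*}
are orthogonal in $L_2(0,\pi)$ and have equal norms. The first three vanish
at $0$ and $\pi$, and
\[
\sqrt5A_1'=3A_2,\qquad\sqrt5A_2'=-3A_1+4A_3,\qquad\sqrt5A_3'=-4A_2+5A_4.
\]
Define a nilpotent operator $U$ on the span of $A_1,A_2,A_3$ by $UA_1=0$,
$\sqrt5\,UA_2=-3A_1$ and $\sqrt5\,UA_3=-4A_2$. Then $d/ds-U$ has the norm
$\sqrt5$ on this span. Replace $A_1,A_2,A_3$ by functions from
$C_0^\infty(0,\pi)$ which are so close to them in $W_2^1$ that this norm
stays below $\sqrt5+\d/4$.

Let $X$ consist of the functions $A\psi+B\bar\psi$ with $A$, $B$ in the new
span. By (\ref{rl}) the two summands are asymptotically orthogonal, so
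$\dim X=6$. Put
\[
\mathcal N(A\psi+B\bar\psi):=-\frac{2\pi\iu k}{\ell}
\big((UA)\psi-(UB)\bar\psi\big),\qquad\cV:=h-\l-\mathcal N.
\]
By (\ref{wkb}) and its complex conjugate, (\ref{ext}) holds for
$\tau_n\ge2\sqrt5+\d$ and small $\e$. On $X$ the operator $\cH_\e-\l$ equals
the nilpotent operator $\mathcal N$. This completes the proof of
Theorem~\ref{th5}.

\medskip
\textbf{4. Complex potentials.} Let $\cL$ be the multiplication by a complex
function $V$ with $|V|\le1$, so that $\cL\in\mathfrak L_0$. Write
$\vp=\vp_n^\pm$. Step~4 of the proof of Theorem~\ref{th1} gives
\[
t(\e)=\pm\e\big((V\vp,\vp)+\Odr(|\e|)\|\vp\|^2\big)
\]
uniformly in $n$. By Lemma~\ref{lm1} and the Riemann--Lebesgue lemma,
$(V\vp,\vp)/\|\vp\|^2\to\ell^{-1}\int_QV\di y$ as $n\to\infty$. Suppose that
$\RE\int_QV\di y\ne0$. Then for all small $\e>0$ and all large $n$ with
$\g_n>0$, the strip $\Pi_n$ contains exactly one eigenvalue. This is a
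small-coupling version of Zheludev's theorem for complex potentials.

\medskip
\textbf{5. The sign of $\RE F_n^\pm$ does not decide existence.} Let
$p\equiv1$, $q\equiv0$, $Q=(0,1)$ and $\cL u:=u(0)f$. Here $f$ is the
quadratic polynomial with
\[
\int_Qf\di x=2\iu,\qquad\int_Qxf\di x=0,\qquad\int_Qx^2f\di x=-4.
\]
The function $\vp_0^+$ is constant, and $\cG_{0,0}^+$ has the kernel
$-|x-x'|/2$. Hence $\cL\cG_{0,0}^+f=0$ and $F_0^+=\iu\e$. For $\e>0$ the
criterion of \cite[Thm.~2.7]{BG} thus predicts no eigenvalue near zero.

On the other hand, $-\varkappa^2$ with $\RE\varkappa>0$ is an eigenvalue if
and only if
\[
\varkappa=\frac\e2\int_Q\E^{-\varkappa x}f\di x
=\e\big(\iu-\varkappa^2+\Odr(\varkappa^3)\big).
\]
The small root is $\varkappa=\iu\e+\e^3+\Odr(\e^4)$. So the eigenvalue exists
for all small $\e>0$.

\end{document}
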